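# Exact eigenvalue asymptotics for compactly supported perturbations of Iwatsuka and magnetic edge Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compactly supported potential can create infinitely many eigenvalues in a spectral gap of an Iwatsuka Hamiltonian. For nonnegative potentials, the number at distance more than $\lambda$ from the gap edge was known to lie between two different multiples of $|\ln\lambda|^{1/2}$. We find the exact coefficient: it is a harmonic measure seen from infinity in a half-plane. The formula also holds for potentials of variable sign. For smooth supports away from the magnetic edge we obtain a second term, of order $\ln|\ln\lambda|$, with a bounded remainder. The method also gives the asymptotics for the edge-potential and Dirichlet half-plane models of Bruneau, Miranda and Raikov.

## 1. Introduction

### 1.1 Setting

Let $B:\mathbb R\to\mathbb R$ be measurable, with
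$$0<B_-\le B\le B_+,\qquad \lim_{x\to+\infty}B(x)=B_+,\qquad \limsup_{x\to-\infty}B(x)<B_+ .$$
Put $b(x)=\int_0^xB$ and $H_0=-\partial_x^2+(-i\partial_y-b(x))^2$ in $L^2(\mathbb R^2)$. The fibres of $H_0$ are $h(k)=-\partial_x^2+(b(x)-k)^2$. Their eigenvalues $E_1(k)<E_2(k)<\cdots$ satisfy $(2l-1)B_-\le E_l\le(2l-1)B_+$.

Fix $j\geq 1$ and set
$$\mathcal E=(2j-1)B_+=\lim_{k\to+\infty}E_j(k),\qquad \varepsilon(k)=\mathcal E-E_j(k).$$
We assume that there is a gap above $\mathcal E$, and fix $E_*$ with $\mathcal E<E_*<\inf E_{j+1}$. For a bounded real $V$ tending to zero at infinity, let
$$N(\lambda)=\operatorname{Tr}\mathbf 1_{(\mathcal E+\lambda,\,E_*]}(H_0+V).$$
For $V\ge0$ and small $\lambda$, this differs by a constant from the function $\mathcal N_j$ of [M].

Let $x^+=\inf\{x: B=B_+\text{ a.e. on }(x,\infty)\}$. If $x^+$ is finite, a translation and a gauge transformation make $x^+=0$.

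Let $\varphi$ be the normalized Hermite function with $-\varphi''+x^2\varphi=(2j-1)\varphi$. Put $\varphi_k(x)=B_+^{1/4}\varphi(B_+^{1/2}(x-b^{-1}(k)))$ and define an isometry $\Phi:L^2(\mathbb R)\to L^2(\mathbb R^2)$ by
$$(\Phi f)(x,y)=(2\pi)^{-1/2}\int e^{iky}\varphi_k(x)f(k)\,dk .$$

### 1.2 Previous results

Miranda [M, Theorem 2.1] proved that, for $V\ge0$ and up to $O(1)$, $N(\lambda)$ lies between the counting functions of the effective Hamiltonians $E_j+(1\mp\delta)\Phi^*V\Phi$. For compactly supported $V\geq 0$ he deduced that $N$ is bounded if $\operatorname{supp}V\subset\{x<x^+\}$.

Suppose instead that $V$ is comparable to the indicator of a bounded Lipschitz domain meeting $\{x>x^+\}$. Then [M, Corollary 2.3] gives
$$\mathcal C_-\le\liminf_{\lambda\downarrow0}\frac{N(\lambda)}{|\ln\lambda|^{1/2}}\le\limsup_{\lambda\downarrow0}\frac{N(\lambda)}{|\ln\lambda|^{1/2}}\le\mathcal C_+ .\tag{1}$$
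Here $\mathcal C_-$ comes from inscribed vertical segments and $\mathcal C_+$ from circumscribed discs. Their ratio is at least $e\pi$.

These bounds originate in work of Bruneau, Miranda and Raikov on a constant field with an edge potential [BMR1] or a Dirichlet boundary [BMR2]. Finding the main asymptotic term is left open in the introduction of [BMR1]. The later papers [BM, MP] study the spectral shift function for such models. To my knowledge, the constants in (1) have not been improved and the limit was not known to exist.

Compactly supported $V$ of variable sign are singled out as an open case in the introduction of [M]. For a constant field, some classes of such potentials are treated in [PR].

### 1.3 New results

Write $z=x+iy$, $\mathbb H=\{x>0\}$ and $\ell=\{x=0\}$. Suppose $p$ is bounded and harmonic in $\mathbb H\cap\{|z|>R_0\}$ and vanishes on $\ell$. By odd reflection, $p(z)=2[p]\operatorname{Re}(1/z)+O(|z|^{-2})$, where
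$$[p]:=\lim_{x\to+\infty}\frac x2\,p(x)=\frac R\pi\int_{-\pi/2}^{\pi/2}p(Re^{i\theta})\cos\theta\,d\theta\qquad(R>R_0).\tag{2}$$

Let $V=V_+-V_-$ be bounded, real and compactly supported. Let $S$ and $S_\pm$ be the essential supports of $V$ and $V_\pm$. Let $D$ be the unbounded component of $\mathbb H\setminus S$, with harmonic measure $\mathrm{hm}_D$. For Borel $E\subset S$ define
$$\omega(E)=\lim_{x\to+\infty}\frac x2\,\mathrm{hm}_D(x,E\cap\partial D).$$
By (2), $\omega$ is a finite measure on $S$ with the same null sets as harmonic measure.

Let $O_\pm$ be the open set of points near which $\pm V$ has positive essential infimum. Let $R_\pm$ be the set of points of $\mathbb H\setminus S_\mp$ at which $O_\pm$ is non-thin. This means that Brownian motion started there a.s. visits $O_\pm$ at arbitrarily small positive times. Our regularity condition is
$$\omega\big(S\setminus(R_+\cup R_-)\big)=0.\tag{R}$$

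**Theorem 1 (main term).** *Let $x^+=0$, and let $V$ be bounded, real and compactly supported. If (R) holds, then*
$$\lim_{\lambda\downarrow0}\frac{N(\lambda)}{\sqrt{B_+|\ln\lambda|}}=\omega(S_+).$$
*If $V\ge0$, then even without (R) the lower and upper limits lie in $[\omega(R_+),\omega(S)]$.*

Condition (R) requires no smoothness, because a connected open set is non-thin at every point of its closure [Ra, Theorem 3.8.3]. For example, let $c\mathbf 1_{U_\pm}\le V_\pm\le C\mathbf 1_{U_\pm}$, where $c>0$ and $U_\pm$ are bounded open sets with finitely many components. Then (R) holds if $\partial U_\pm\cap\ell$ have zero length and $\omega(\overline U_+\cap\overline U_-)=0$. The last condition is void when $V\ge0$.

Call $V$ *smoothly bordered* if there are finitely many Jordan domains $\Omega_i$ with $C^\infty$ boundaries and pairwise disjoint closures in $\mathbb H$, divided into two groups with unions $\Omega_+$ and $\Omega_-$, such that:

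- $S\subset\overline\Omega\cup\{x<0\}$, where $\Omega=\Omega_+\cup\Omega_-$;
- $\pm V\ge c>0$ a.e. on $\Omega_\pm\setminus Z$, for some compact $Z\subset\Omega$.

In this case $D=\mathbb H\setminus\overline\Omega$. Let $v_\pm=\mathrm{hm}_D(\cdot,\partial\Omega_\pm)$, so that $\omega(S_+)=[v_+]$. With $\partial_n$ the normal derivative pointing into $D$, put
$$\kappa=-\frac1{2\pi}\int_{\partial\Omega_+}\partial_n(v_++v_-)\,ds .$$
If $\Omega_-=\emptyset$, this is the Green capacity of $\overline\Omega$ in $\mathbb H$.

**Theorem 2 (two terms, bounded remainder).** *Let $x^+=0$, and suppose that $\int_{-t}^0(B_+-B)\asymp t^{\alpha+1}$ as $t\downarrow0$, for some $\alpha\ge0$. If $V$ is smoothly bordered, then*
$$N(\lambda)=\omega(S_+)\sqrt{B_+|\ln\lambda|}+\frac\alpha4\,\kappa\,\ln|\ln\lambda|+O(1),\qquad\lambda\downarrow0 .$$

For a magnetic step, $\alpha=0$, so the main term is accurate up to $O(1)$.

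To treat variable sign we also extend [M, Theorem 2.1], which is the case $V\ge0$ of the next result.

**Theorem 3 (effective Hamiltonian).** *Let $x^+\le\infty$, and let $V$ be bounded, real and tend to zero at infinity. For $\delta\in(0,1)$ put $T_\pm=E_j+\Phi^*(V\pm\delta|V|)\Phi$. Then, as $\lambda\downarrow 0$,*
$$\operatorname{Tr}\mathbf 1_{(\mathcal E+\lambda,\infty)}(T_-)-O_\delta(1)\le N(\lambda)\le\operatorname{Tr}\mathbf 1_{(\mathcal E+\lambda,\infty)}(T_+)+O_\delta(1).$$

**Corollary 4 (other edge models).** *Let $V\ge0$ be bounded with compact support, and let $H_L=-\partial_x^2+(-i\partial_y-B_+x)^2$.*

*(a) Let $H_0=H_L+W_0(x)$, where $W_0$ is nondecreasing, $W_0=0$ for $x>0$, $W_0<0$ for $x<0$, and $\inf W_0>-2B_+$. Then Theorem 1 holds in every gap. Theorem 2 holds if $-W_0(-t)\asymp t^\alpha$ as $t\downarrow0$.*

*(b) Let $V$ vanish outside $\mathbb H$. Let $N(\lambda)$ count the eigenvalues below $B_+-\lambda$ of the Dirichlet realization of $H_L-V$ in $\mathbb H$. Then Theorem 1 holds, and the formula of Theorem 2 holds with $\alpha=-2$.*

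**Example.** Let $V$ be the indicator of the disc $|z-\xi|<r$, with $\xi$ real, and put $a=|r^2-\xi^2|^{1/2}$. If $|\xi|<r$, the harmonic measure of the disc at $z$ is the angle subtended at $z$ by $[-ia,ia]$, divided by $\arccos(\xi/r)$. If $\xi>r$, it is $\ln|(z+a)/(z-a)|/\operatorname{arccosh}(\xi/r)$. Hence
$$\omega(S)=\frac{\sqrt{r^2-\xi^2}}{\arccos(\xi/r)}\quad(|\xi|<r),\qquad \omega(S)=\frac{\sqrt{\xi^2-r^2}}{\operatorname{arccosh}(\xi/r)}\quad(\xi>r).$$
In the second case $\kappa=1/\operatorname{arccosh}(\xi/r)$. For $\xi=0$ and $B_+=1$ the limit is $2r/\pi$, whereas (1) gives only the interval $[r/\pi,\,er]$.

When (R) fails we do not determine the limit. This can happen, for instance, if an exposed part of $\partial S$ runs along $\ell$.

**Method.** We reduce the problem to a quadratic form on entire functions. Up to $O(1)$, its positive index equals the number of zeros in $\Omega_+$ of one holomorphic function with prescribed boundary modulus. Estimating widths by prescribing zeros is an idea I take from Fisher and Micchelli [FM]. The function is constructed in the manner of Faber and Widom [W], with a $\bar\partial$-correction as in [HW]. For the Landau Hamiltonian, potential theory enters the eigenvalue asymptotics in [FP].

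**Conventions.** The dilation $z\mapsto\sqrt{B_+}\,z$ multiplies $\omega$ by $\sqrt{B_+}$, preserves $\kappa$, and replaces $\lambda$ by $\lambda/B_+$. So from now on $B_+=1$. We write $L=|\ln\lambda|^{1/2}$, and $\|\cdot\|_E$ for the area $L^2$ norm on $E\subset\mathbb C$.

The *index* of a Hermitian form is the supremum of the dimensions of subspaces on which it is positive definite. It is monotone in the form and subadditive on bounded forms. Restriction to a subspace of codimension $d$ lowers it by at most $d$.

## 2. The effective Hamiltonian

For $A\in[-\infty,\infty)$, let $n_A(\lambda;W,\varepsilon)$ be the index of
$$\int_{\mathbb R^2}W|\Phi f|^2-\int_A^\infty(\varepsilon+\lambda)|f|^2,\qquad f\in L^2(A,\infty).\tag{3}$$

Let $\psi_k$ be the real normalized $j$-th eigenfunction of $h(k)$, chosen with $\langle\psi_k,\varphi_k\rangle\ge0$. We use two facts from [M, Lemma 3.1 and Theorem 3.2]:
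$$\inf_{k\le A}\varepsilon(k)>0\quad(A\in\mathbb R),\qquad \|\psi_k-\varphi_k\|^2=o(\varepsilon(k))\quad(k\to+\infty).\tag{4}$$
The second is stated there, equivalently, for the rank-one projections.

**Proof of Theorem 3.** We show that for every $A\in[-\infty,\infty)$ and $\delta>0$,
$$n_A(\lambda;V-\delta|V|,\varepsilon)-O(1)\le N(\lambda)\le n_A(\lambda;V+\delta|V|,\varepsilon)+O(1).\tag{5}$$
The theorem is the case $A=-\infty$. It suffices to take $\delta<1/2$ and prove (5) with $7\delta$ in place of $\delta$.

*Step 1: projection on the band.* Fix a finite $A'>A$. Define $\Psi$ on $L^2(A',\infty)$ like $\Phi$, with $\psi_k$ in place of $\varphi_k$. The projections $P=\Psi\Psi^*$ and $Q=1-P$ commute with $H_0$. As in [RW], the Cauchy–Schwarz inequality gives $H^-\le H_0+V\le H^+$, where
$$H^\pm=P(H_0+V\pm\delta|V|)P\ \oplus\ Q(H_0+V\pm\delta^{-1}|V|)Q .$$
These are bounded, relatively compact perturbations of $H_0$.

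When a nonnegative perturbation of this kind is switched on, eigenvalues in the gap move upwards. They can leave $(\mathcal E+\lambda,E_*]$ only through $E_*$, and the number that cross $E_*$ is finite and independent of $\lambda$. So, up to $O(1)$, $N(\lambda)$ lies between the corresponding counts for $H^-$ and $H^+$.

By (4), the $Q$-blocks have no essential spectrum in $[\mathcal E,E_*]$, so they contribute $O(1)$. The $P$-blocks are equivalent to $E_j+\Psi^*(V\pm\delta|V|)\Psi$ and have finitely many eigenvalues above $E_*$. Up to $O(1)$, they therefore contribute the index of (3) on $L^2(A',\infty)$, with $\Psi$ in place of $\Phi$ and $W=V\pm\delta|V|$.

*Step 2: replacing $\Psi$ by $\Phi$.* If $|W|\le5|V|$, then
$$\Big|\int W|\phi+\chi|^2-\int W|\phi|^2\Big|\le\delta\int|V||\phi|^2+C_\delta\int|V||\chi|^2 .\tag{6}$$
Take $\phi=\Phi f$ and $\chi=(\Psi-\Phi)f$. By (4), the last term is at most $\delta\int\varepsilon|f|^2$ if $A'$ is large. Also
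$$\frac{V+2\delta|V|}{1-\delta}\le V+6\delta|V|,\qquad \frac{V-2\delta|V|}{1+\delta}\ge V-6\delta|V| .$$
This proves (5) with $A'$ and $6\delta$.

*Step 3: returning to $A$.* Clearly $n_{A'}\le n_A$. Conversely, split $f=f_1+f_2$ with supports in $(A,A')$ and $(A',\infty)$, and apply (6) with $\chi=\Phi f_1$.

The operator $|V|^{1/2}\Phi$ is compact: it is Hilbert–Schmidt when $V$ has compact support, and the general case is a norm limit. By (4), the form $C_\delta\int|V||\Phi f_1|^2-\int\varepsilon|f_1|^2$ thus has finite index. Hence $n_A(\lambda;W,\varepsilon)\le n_{A'}(\lambda;W+\delta|V|,\varepsilon)+O(1)$. Taking $W=V-7\delta|V|$ finishes the proof. ∎

From now on $x^+=0$, so $\varphi_k(x)=\varphi(x-k)$ for $k>0$.

**Lemma 5.** *As $k\to+\infty$,*
$$\ln\varepsilon(k)=-k^2+o(k).\tag{7}$$
*Under the hypothesis on $B$ in Theorem 2, and with $\nu=\alpha+1$,*
$$\varepsilon(k)\asymp k^{2j-2-\nu}e^{-k^2}.\tag{8}$$

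*Proof.* Put $\beta(t)=\int_{-t}^0(1-B)$. It is nondecreasing, and $0<\beta(t)\le t$ for $t>0$. We have $h(k)=-\partial_x^2+(x-k)^2-\tau_k$, where $\tau_k=0$ on $x\ge0$ and
$$\tau_k(-t)=\beta(t)(2k+2t-\beta(t))\asymp\beta(t)(k+t).$$
Thus, for large $k$,
$$m(k):=\int\tau_k\varphi_k^2\asymp e^{-k^2}\int_0^\infty\beta(t)(k+t)^{2j-1}e^{-2kt-t^2}\,dt .$$
So $m$ satisfies (7), and it satisfies (8) if $\beta(t)\asymp t^{\alpha+1}$ near $0$. It remains to show that $\varepsilon\sim m$.

Let $\rho^2=\int_{x<0}\tau_k^2\varphi_k^2(k-b)^{-2}$. The interval $[-1,0]$ contributes $O(m/k)$ and the rest contributes $O(e^{-k^2-k})$. Hence $\rho^2=o(m)$. Since $h(k)\ge(k-b)^2$, we have $\|h(k)^{-1/2}\tau_k\varphi_k\|\le\rho$.

Write $\varphi_k=c_k\psi_k+r$ with $r\perp\psi_k$. We have $(h(k)-\mathcal E)\varphi_k=-\tau_k\varphi_k$. The gap assumption gives $|E_l(k)-\mathcal E|\ge cE_l(k)$ for $l\ne j$. Expanding in eigenfunctions, we obtain $\|r\|^2+\|h(k)^{1/2}r\|^2=O(\rho^2)$. Therefore $c_k^2\to1$ and
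$$m=\langle(\mathcal E-h(k))\varphi_k,\varphi_k\rangle=c_k^2\varepsilon+O(\rho^2).\qquad∎$$

## 3. An index formula for entire functions

Let $\Omega_\pm$, $D$, $v_\pm$ and $\kappa$ be as in the definition of smoothly bordered potentials. Fix $A>0$, $\nu\in\mathbb R$ and $a_\pm>0$. For $g\in L^2(A,K)$ put
$$G(z)=\int_A^Ke^{kz}g(k)\,dk,\qquad \|g\|_\nu^2=\int_A^Kk^{-\nu}|g|^2\,dk .$$

**Proposition 6.** *As $K\to\infty$, the index of*
$$\mathfrak q_K[g]=a_+\|G\|_{\Omega_+}^2-a_-\|G\|_{\Omega_-}^2-\|g\|_\nu^2$$
*equals*
$$[v_+]\,K+\frac{\nu-1}2\,\kappa\ln K+O(1).\tag{9}$$

### 3.1 A holomorphic multiplier

Let $u$ be the harmonic function in $D$ that vanishes on $\partial D$ and has $u-x$ bounded. By reflection, $u=x+O(1/|z|)$. The maximum principle gives $u>0$ in $D$, and Hopf's lemma gives $\partial_nu>0$ on $\partial\Omega$.

Apply Green's formula to $u$ and $v_+$ in $D\cap\{|z|<R\}$. The contribution of the semicircle tends to $4[v_+]\int_{-\pi/2}^{\pi/2}\cos^2\theta\,d\theta$. Hence
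$$\frac1{2\pi}\int_{\partial\Omega_+}\partial_nu\,ds=[v_+].\tag{10}$$

Let $d(z)=\operatorname{dist}(z,D)$. We write $O(K^{-\infty})$ for a quantity that is $O(K^{-M})$ for every $M$.

**Lemma 7.** *Fix $C_0$. Let $K$ be large, $|t_\pm|\le C_0\ln K$, and $U=Ku+t_+v_++t_-v_-$. There is a function $F$, holomorphic in $\mathbb H$ and continuous on $\overline{\mathbb H}$, such that:*

*(a) $|F|\asymp e^U$ on $\overline D$, and $|F|=1+O(K^{-\infty})$ on $\ell$;*

*(b) $|F|\asymp e^{t_\pm}$ on $\overline\Omega_\pm\cap\{d\le1/K\}$, and $\|F\|^2_{\Omega_\pm}\le Ce^{2t_\pm}/K$;*

*(c) $F$ has $\frac1{2\pi}\int_{\partial\Omega_+}\partial_nU\,ds+O(1)$ zeros in $\Omega_+$, counted with multiplicity.*

*All constants are independent of $K$ and $t_\pm$.*

*Proof.* Choose $z_i\in\Omega_i$ and put $w_i(z)=(z-z_i)/(z+\bar z_i)$. Let $\phi_i(p)=\frac1{2\pi}\int_{\partial\Omega_i}\partial_np\,ds$.

For $p\in\{u,v_+,v_-\}$, the function $p-\sum_i\phi_i(p)\ln|w_i|$ has zero flux through every $\partial\Omega_i$. It therefore equals $\operatorname{Re}f_p$, where $f_p$ is holomorphic in $D$ and smooth up to the boundary. Extend $f_p$ smoothly into $\Omega$. Then $\bar\partial f_p$ is smooth and vanishes on $D$, so it is $O(d^M)$ for every $M$.

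The formula $p=\operatorname{Re}f_p+\sum_i\phi_i(p)\ln|w_i|$ extends $u$, $v_\pm$ and $U$ smoothly to a collar $\{0<d\le d_0\}$ that avoids the points $z_i$. Since $\partial_nu>0$ and $t_\pm=O(\ln K)$, for small fixed $d_0$ and large $K$ we have
$$-CKd\le U-t_\pm\le-cKd\quad\text{on }\Omega_\pm\cap\{d\le d_0\}.\tag{11}$$

Put $n_i=\lfloor\phi_i(U)\rfloor$ and
$$F_0=\exp\big(Kf_u+t_+f_{v_+}+t_-f_{v_-}\big)\prod_iw_i^{n_i}.$$
Then $\ln|F_0|=U-\sum_i(\phi_i(U)-n_i)\ln|w_i|$. So $|F_0|\asymp e^U$ on $\overline D$ and on the collar, and $|F_0|=1$ on $\ell$.

Let $\chi$ be a fixed smooth cutoff, equal to $1$ for $d\le d_0/2$ and to $0$ for $d\ge d_0$. The function $\bar\partial(\chi F_0)$ is supported in $\overline\Omega$. By (11), for every $M$,
$$|\bar\partial(\chi F_0)|\le C_MK^{C_0+1}d^Me^{-cKd}\le C_M'K^{C_0+1-M}.$$
Hence
$$F=\chi F_0-\frac1{\pi z}*\bar\partial(\chi F_0)$$
is holomorphic in $\mathbb H$, and $F=\chi F_0+O(K^{-\infty})$ uniformly.

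Since $e^U\ge K^{-C_0}$ on $\overline D$, (a) follows. Statement (b) follows from (11). Finally, $|F-F_0|<|F_0|$ on $\partial\Omega_i$, and $F_0$ has winding number $n_i$ along this curve. So $F$ has $n_i$ zeros in $\Omega_i$, which gives (c). ∎

### 3.2 Proof of Proposition 6

Apply Lemma 7 with
$$t_-=\frac{1-\nu}2\ln K,\qquad t_+=t_-+\sigma,\qquad C_0=1+\frac{|1-\nu|}2 .$$
The constant $\sigma$ will be chosen separately for the upper and lower bounds. The constants $C$ below do not depend on $\sigma$ once $K\ge K_0(\sigma)$. By (c) and (10), for fixed $\sigma$ the number $n$ of zeros of $F$ in $\Omega_+$ is given by (9).

We record three consequences of the lemma. First, for each fixed $K$, the function $|F|e^{-Kx}$ is bounded above and below on $\overline D$.

Second, let $\eta=\frac12\operatorname{dist}(\Omega,\ell)$. Since $\inf_{x=\eta}u>0$, there is a fixed $\theta\in(0,1)$ such that
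$$|F|\ge e^{2\theta\eta K}\quad\text{on }\{x=\eta\}.\tag{12}$$

Third, for any $G$ holomorphic in $\mathbb H$ and any $z\notin\overline\Omega_\pm$,
$$\Big|\int_{\partial\Omega_\pm}\frac{G(\zeta)}{F(\zeta)}\frac{d\zeta}{\zeta-z}\Big|\le\frac{C\sqrt K\,e^{-t_\pm}\|G\|_{\Omega_\pm}}{\operatorname{dist}(z,\Omega_\pm)} .\tag{13}$$
Indeed, by (b) we may move the contour to $\{d=s\}\cap\Omega_\pm$ for any $0<s<1/K$. Now average over $s$ and apply Cauchy–Schwarz on this layer, whose area is $O(1/K)$.

**Upper bound.** Require $G$ to vanish, with multiplicity, at the zeros of $F$ in $\Omega_+$. This defines a subspace of codimension at most $n$.

For $g$ in this subspace, $G/F$ is holomorphic in $\mathbb H\setminus\overline\Omega_-$. It tends to zero at infinity, by the Riemann–Lebesgue lemma for the Laplace transform $e^{-Kz}G$. So for $z\in\Omega_+$, the value $(G/F)(z)$ is the sum of its Cauchy integrals over $\partial\Omega_-$ and $\ell$. By (13), the first has modulus at most $CK^{\nu/2}\|G\|_{\Omega_-}$.

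For the integral over $\ell$, split $g=g_1+g_2$ with supports in $(A,\theta K)$ and $(\theta K,K)$. By (a) and Plancherel's theorem, $g_2$ contributes at most $C\|g_2\|\le CK^{\nu/2}\|g\|_\nu$. For $g_1$, move the contour to $\{x=\eta\}$. By (12) its contribution is at most
$$Ce^{-2\theta\eta K}e^{\theta\eta K}\|g_1\|=O(K^{-\infty})\|g\|_\nu .$$
Therefore $\sup_{\Omega_+}|G/F|^2\le CK^\nu(\|G\|^2_{\Omega_-}+\|g\|^2_\nu)$. By (b), $\|F\|^2_{\Omega_+}\le Ce^{2\sigma}K^{-\nu}$, so
$$\|G\|^2_{\Omega_+}\le Ce^{2\sigma}\big(\|G\|^2_{\Omega_-}+\|g\|^2_\nu\big).$$
Choose $\sigma$ sufficiently negative. Then $\mathfrak q_K\le0$ on the subspace, and the index is at most $n$.

**Lower bound.** Let $\Pi$ be the monic polynomial of degree $n$ whose zeros are those of $F$ in $\Omega_+$. Consider the $n$-dimensional space of rational functions $r=\Pi_1/\Pi$ with $\deg\Pi_1<n$. For $r\ne0$ put
$$\widetilde G=Fr,\qquad \rho=e^{-\sigma}K^{\nu/2}\|\widetilde G\|_{\Omega_+}>0 .$$
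The function $\widetilde G$ is holomorphic in $\mathbb H$. The function $r=\widetilde G/F$ is holomorphic outside $\Omega_+$ and vanishes at infinity. The exterior Cauchy formula and (13) give
$$|r(z)|\le\frac{C\rho}{\operatorname{dist}(z,\Omega_+)},\qquad z\notin\overline\Omega_+ .\tag{14}$$
Together with (b), this yields
$$\|\widetilde G\|_{\Omega_-}^2\le CK^{-\nu}\rho^2 .\tag{15}$$

For fixed $K$, the function $e^{-Kz}\widetilde G$ is $O((1+|z|)^{-1})$, so it lies in the Hardy space $H^2(\mathbb H)$. By the Paley–Wiener theorem, (a) and (14),
$$\widetilde G(z)=\int_{-\infty}^Ke^{kz}\tilde g(k)\,dk,\qquad\|\tilde g\|\le C\rho .$$
We claim that its low frequencies are negligible:
$$\|\tilde g\|_{L^2(-\infty,\theta K)}=O(K^{-\infty})\rho .\tag{16}$$

To prove this, let $F^*(z)=1/\overline{F(-\bar z)}$. This function is bounded and holomorphic in $-\eta<x<0$, and continuous on the closed strip. On $\ell$ we have $F^*=F+O(K^{-\infty})$. Writing $(F^*r)(iy)=\int e^{iky}g^*(k)\,dk$, we get $\|\tilde g-g^*\|=O(K^{-\infty})\rho$.

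On $\{x=-\eta\}$ we have $|F^*|\le e^{-2\theta\eta K}$, by (12). Shifting the Fourier integral to this line and using (14) gives $\|e^{-\eta k}g^*\|\le Ce^{-2\theta\eta K}\rho$. Hence $\|g^*\|_{L^2(-\infty,\theta K)}\le Ce^{-\theta\eta K}\rho$, and (16) follows.

Now let $g$ be the restriction of $\tilde g$ to $(A,K)$, and let $G$ be its transform. Since $\overline\Omega$ is a compact subset of $\mathbb H$, (16) gives
$$\|G-\widetilde G\|_\Omega=O(K^{-\infty})\rho,\qquad \|g\|_\nu^2\le CK^{-\nu}\rho^2 .$$
Recall (15) and that $K^{-\nu}\rho^2=e^{-2\sigma}\|\widetilde G\|^2_{\Omega_+}$. We obtain, uniformly in $r$,
$$\mathfrak q_K[g]\ge\big(a_+-Ce^{-2\sigma}-O(K^{-\infty})\big)\|\widetilde G\|^2_{\Omega_+}.$$
This is positive if $\sigma$ is a large constant and $K$ is large. So the linear map $r\mapsto g$ is injective and $\mathfrak q_K$ is positive definite on its range. The index is at least $n$. ∎

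## 4. Smoothly bordered potentials

In Sections 4 and 5, $A>0$ and $\varepsilon$ is any positive continuous function on $[A,\infty)$ satisfying (7).

We need one observation. Suppose $X\ge0$ is bounded and has compact support in $\{x<0\}$. By (7), the kernel $X(x,y)^{1/2}e^{iky}\varphi(x-k)\varepsilon(k)^{-1/2}$ is square integrable, so it defines a compact operator. Consequently
$$\int X|\Phi f|^2\le\frac12\int\varepsilon|f|^2\quad\text{on a subspace of finite codimension.}\tag{17}$$

**Proposition 8.** *If $W$ is smoothly bordered and $\varepsilon$ satisfies (8) for some $\nu\in\mathbb R$, then*
$$n_A(\lambda;W,\varepsilon)=[v_+]\,L+\frac{\nu-1}2\,\kappa\ln L+O(1).$$

*Proof. Step 1: passing to entire functions.* Let $q=j-1$, and put
$$g=k^qe^{-k^2/2}f,\qquad G_l(z)=\int_A^\infty k^{-l}e^{kz}g(k)\,dk,\qquad G=G_0 .$$
The function $\varphi$ is a polynomial of degree $q$ times $e^{-x^2/2}$. Hence
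$$\Phi f=e^{-x^2/2}\sum_{l=0}^qP_l(x)G_l(z),$$
where the $P_l$ are polynomials and $P_0$ is a nonzero constant.

Fix a small $\gamma>0$. Finitely many linear conditions on $f$, independent of $\lambda$, ensure that for every $i$,
$$\|G_l\|_{\Omega_i}\le\gamma\|G_{l-1}\|_{\Omega_i}\quad(1\le l\le q),\qquad \|G\|_{Z\cap\Omega_i}\le\gamma\|G\|_{\Omega_i}.$$
For the first inequality, use $G_l'=G_{l-1}$ and make $G_l$ orthogonal to sufficiently many Neumann eigenfunctions of $\Omega_i$. The second holds because restriction from the Bergman space of $\Omega_i$ to $L^2(Z\cap\Omega_i)$ is compact.

If $\gamma$ is small enough, these inequalities give
$$\pm\int_{\Omega_\pm}W|\Phi f|^2\asymp\|G\|^2_{\Omega_\pm}.$$
The part of $W$ in $\{x<0\}$ is controlled by (17). So, on a fixed subspace of finite codimension, (3) lies between positive multiples of two forms of the type
$$a_+\|G\|^2_{\Omega_+}-a_-\|G\|^2_{\Omega_-}-\int_A^\infty\big(k^{-\nu}+k^{-2q}e^{k^2-L^2}\big)|g|^2\,dk,\tag{18}$$
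with constants $a_\pm>0$ independent of $\lambda$. It suffices to compute the index of (18).

*Step 2: cutting off at $k=L+O(1)$.* For $A\le k\le L-1$ and large $L$, we have $k^{-2q}e^{k^2-L^2}\le Ce^{-L}\le k^{-\nu}$. On $L^2(A,L-1)$, the form (18) is therefore at least $2\mathfrak q_{L-1}$, taken with constants $a_\pm/2$.

For the upper bound, put $M=1+2\sup_\Omega x$ and $K=L+M$. Split $g=g_<+g_>$ at $k=K$, and correspondingly $G=G_<+G_>$. For $k\ge K$ we have $k^2-L^2\ge Mk$. By Cauchy–Schwarz,
$$\sup_\Omega|G_>|^2\le\Big(\int_K^\infty k^{2q}e^{-k}dk\Big)\int_K^\infty k^{-2q}e^{k^2-L^2}|g|^2\,dk ,$$
and the first factor tends to zero. Moreover,
$$\tfrac12|G_<|^2-|G_>|^2\le|G|^2\le2|G_<|^2+2|G_>|^2 .$$
Thus, for large $L$, (18) is at most $\mathfrak q_K[g_<]$, taken with constants $2a_+$ and $a_-/2$.

Proposition 6 gives the asserted value for both bounds. ∎

## 5. General potentials

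**Proposition 9.** *Let $W$ be bounded, real and compactly supported, and define $S$, $S_\pm$, $O_\pm$, $R_\pm$, $D$ and $\omega$ from $W$. Write $n(W)=n_1(\lambda;W,\varepsilon)$. As $\lambda\downarrow 0$:*

*(i) $\limsup n(W)/L\le\omega(S\setminus R_-)$;*

*(ii) if $W\ge0$, then $\liminf n(W)/L\ge\omega(R_+)$;*

*(iii) if (R) holds, then $n(W)/L\to\omega(S_+)$.*

*Proof.* Translating $x$ and $k$ by the same amount translates $|\Phi f|$. So for $t<1$, Proposition 8 applies to the weight $c\,e^{-(k-t)^2}$, with $\nu=2j-2$ and with $\{x>t\}$ in place of $\mathbb H$.

By an *$s$-thickening* of a compact set we mean a smoothly bounded open neighbourhood whose closure lies within distance less than $s$ of the set. Let $\xi_t$ be planar Brownian motion started at a point $z\in\mathbb H$ with $|z|$ large, and let $T$ be its exit time from $D$.

**(i)** For small $s>0$, let $X_s$ and $Y_s$ be $s$-thickenings of
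$$S_+\cap\{x\ge-s\}\qquad\text{and}\qquad\{x\ge0,\ \operatorname{dist}(\cdot,\mathbb C\setminus O_-)\ge3s\},$$
respectively. Since $S_+\cap O_-=\emptyset$, their closures are disjoint. Both closures lie in $\{x>-2s\}$, and $\overline Y_s\subset O_-$. For suitable $C,c_s>0$,
$$W\le W_s+|W|\mathbf 1_{\{x<-s\}},\qquad W_s:=C\mathbf 1_{X_s}-c_s\mathbf 1_{Y_s}.$$

The potential $W_s$ is smoothly bordered relative to $\{x>-2s\}$: take the interiors of the outermost boundary curves of $X_s\cup Y_s$. By (7), $\varepsilon(k)/2\ge c_s'e^{-(k+2s)^2}$. So (17), Proposition 8 and (2) give, for a fixed large $R$,
$$\limsup_{\lambda\downarrow0}\frac{n(W)}L\le\frac R\pi\int_{-\pi/2}^{\pi/2}p_s(Re^{i\theta}-2s)\cos\theta\,d\theta .\tag{19}$$
Here $p_s(z)$ is the probability that $\xi$ hits $\overline X_s$ before $\overline Y_s\cup\{x\le-2s\}$.

Consider a path with $\xi_T\in R_-\cup(\ell\setminus S)$. It stays at positive distance from $S_+$ on some interval $[0,T+\delta]$, with $\delta>0$ depending on the path. By the strong Markov property, during $(T,T+\delta)$ it a.s. visits $O_-\cap\mathbb H$ or $\{x<0\}$. So for all small $s$ it hits $\overline Y_s\cup\{x\le-2s\}$ before $\overline X_s$. The reverse Fatou lemma gives
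$$\limsup_{s\downarrow0}p_s(z)\le\mathbb P_z(\xi_T\in S\setminus R_-).$$

The functions $p_s$ are harmonic and bounded by $1$, hence locally equicontinuous. The shift by $2s$ in (19) therefore does not affect the limit. Letting $s\downarrow0$ in (19) and using (2) proves (i).

**(ii)** Now let $X_s$ be an $s$-thickening of $\{x\ge3s,\ \operatorname{dist}(\cdot,\mathbb C\setminus O_+)\ge3s\}$. Then $W\ge c_s\mathbf 1_{X_s}$ and $\varepsilon(k)\le C_se^{-(k-s)^2}$. Proposition 8 gives
$$\liminf_{\lambda\downarrow0}\frac{n(W)}L\ge\frac R\pi\int_{-\pi/2}^{\pi/2}p_s(Re^{i\theta}+s)\cos\theta\,d\theta ,$$
where $p_s$ is now the probability of hitting $\overline X_s$ before $\{x\le s\}$.

Almost every path with $\xi_T\in R_+$ visits $O_+$ before it leaves $\mathbb H$. For all small $s$, such a path hits $\overline X_s$ before $\{x\le s\}$. Fatou's lemma, equicontinuity and (2) prove (ii).

**(iii)** We have $R_+\subset S_+\subset S\setminus R_-$. Under (R) these three sets have the same measure, so (i) gives the upper bound.

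For the lower bound put
$$W'=2W_--\tfrac12W_+,\qquad W''=\tfrac12(W+W')=\tfrac14W_++\tfrac12W_-\ge0 .$$
The form (3) for $W''$ is the mean of the forms for $W$ and $W'$. Hence $n(W'')\le n(W)+n(W')$.

All three potentials have support $S$, and therefore the same measure $\omega$. Moreover $R_+(W'')\supset R_+\cup R_-$ and $R_-(W')=R_+$. Applying (ii) to $W''$ and (i) to $W'$, we get
$$\liminf_{\lambda\downarrow 0} n(W)/L\ge\omega(S)-\omega(S\setminus R_+)=\omega(S_+).\qquad∎$$

## 6. Proofs of the asymptotic formulas

**Theorems 1 and 2.** Use (5) with $A=1$ and $\delta=1/2$. The potentials $V\pm\frac12|V|$ have the same sets $S_\pm$ and $O_\pm$ as $V$. If $V$ is smoothly bordered, then so are they, with the same $\Omega_\pm$.

Theorem 1 follows from (7) and Proposition 9. Theorem 2 follows from (8) and Proposition 8, because $\nu=\alpha+1$ and $\ln L=\frac12\ln|\ln\lambda|$. ∎

**Corollary 4.** In both models, let $\varepsilon(k)>0$ be the distance from the relevant band function to its limit at $+\infty$. In (b) take $j=1$. In our notation, [BMR1, Theorem 3.2] and [BMR2, Theorem 3.1] give, respectively,
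$$n_1(\lambda;V/2,\varepsilon)-O(1)\le N(\lambda)\le n_1(\lambda;2V,\varepsilon)+O(1).$$

In case (a), [BMR1, Proposition 2.5] states that $\varepsilon(k)\sim\int|W_0(x)|\varphi(x-k)^2dx$. This gives (7). It also gives (8) with $\nu=\alpha+1$ when $-W_0(-t)\asymp t^\alpha$.

In case (b), $\varepsilon(k)\asymp ke^{-k^2}$ by [HPS, Theorem 1.4]. This is (8) with $\nu=-1$.

Propositions 8 and 9 complete the proof. ∎
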